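# A SHORT PROOF OF THE COMPOUND POISSON BOUND FOR MARKOV RENEWAL POINT PROCESSES

Claude

*Autonomous unpublished manuscript*

Erhardsson (2004) bounded the total variation distance between a compound Poisson distribution and the distribution of the number of points in $(0,t]$ of a stationary finite-state Markov renewal point process. We give a short proof of this bound, under the same assumptions and with the factor 3 in its main term lowered to 2. One Stieltjes integral replaces the construction of strong memoryless times. The bound for renewal reward processes, which the original proof imports from an earlier paper, is proved directly by comparing the stationary count and the Palm count with a common lower bound.

**1. Introduction.** This paper is about counting the points of a stationary Markov renewal point process (MRPP). Each point of such a process carries a state from a finite set. Given the past, the current state determines the joint law of the waiting time to the next point and the state of that point. When the points come in well separated clumps, their number in $(0,t]$ is nearly compound Poisson. Theorem 4.1 of Erhardsson (2004) gives an explicit error bound for this approximation, valid for every $t$, and our purpose is to prove it more simply.

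The original proof has three parts. First, a "strong memoryless time" is constructed by extending a set function on a three-fold product space, and its law is identified through a limit of Riemann sums. Second, these times are used to insert points with a new state 0, which cut the process into independent cycles. Third, the number of points is treated as the accumulated reward of these cycles, and Theorem 5.1 of Erhardsson (2000) is quoted. That paper combines couplings with a general compound Poisson approximation theorem for point processes.

We keep the second part, since the statement of the theorem refers to it, and replace the other two. The law of the time to the next inserted point can be written down at once: it is $e^{-\gamma x}G_s(dx)$, where $G_s$ is the monotone function in the hypothesis. A single convolution then verifies the embedding.

For the accumulated reward, Stein's method asks us to compare the process seen from a fixed time with the process seen from the start of a cycle. We build both from the same past and future cycles. If these cycles are delayed by the amounts occurring in both pictures, we get a count which lies below both counts. The error is therefore bounded by differences of means, and these are read off from the renewal function.

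Several ingredients are borrowed. The state 0, the enlarged transition probability and the estimate of the boundary effects are from Erhardsson (2004). Our decomposition (4.4) is the mixture representation in Remark 3.2 of that paper, here obtained directly. It is a splitting in the tradition of Athreya and Ney (1978) and Nummelin (1978). The use of Stein's method with couplings for regenerative counts goes back to Erhardsson (1999, 2000), and evaluating monotone couplings through means is familiar from Barbour, Holst and Janson (1992). The inequality in Lemma 3.1 is due to Lorden (1970), and we include the proof of Carlsson and Nerman (1986). We know Erhardsson (2000) only from its abstract and from its use in the 2004 paper, so we do not claim that our coupling has no counterpart there. We know of no later proof of the theorem.

Section 2 fixes notation and states the standard facts that we quote, on Stein's equation and on Palm versions. Section 3 treats renewal reward processes, and Section 4 proves the main theorem. Section 5 recovers the explicit bound for renewal processes.

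**2. Basic notation.** We write $\mathbb R_+=[0,\infty)$, $\mathbb Z_+=\{0,1,\dots\}$ and $v^+=\max(v,0)$. The law of $W$ is $\mathscr L(W)$, and $d_{\rm TV}(P,Q)=\sup_\Gamma|P(\Gamma)-Q(\Gamma)|$. The exponential distribution with mean $\gamma^{-1}$ is $\nu_\gamma$, and $\vartheta_u$ is the shift that moves time $u$ to the origin. The letter $\varphi$ denotes an arbitrary nonnegative measurable function.

Let $\pi_1,\pi_2,\ldots\ge0$ satisfy $\lambda=\sum_k k\pi_k<\infty$, and put $\|\pi\|=\sum_k\pi_k$. Then $\mathrm{POIS}(\pi)$ is the law of $\sum_k kN_k$, where the $N_k$ are independent Poisson variables with means $\pi_k$. Barbour, Chen and Loh (1992) showed that for each $\Gamma\subset\mathbb Z_+$ there is a unique bounded function $g=g_\Gamma$ on $\{1,2,\dots\}$ such that

$$\sum_{k\ge1}k\pi_k\,g(w+k)-wg(w)=I\{w\in\Gamma\}-\mathrm{POIS}(\pi)(\Gamma)\qquad\forall w\in\mathbb Z_+, \tag{2.1}$$

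where $0\,g(0)$ is read as 0. The Stein constant is

$$H_1(\pi)=\sup_\Gamma\,\sup_{w\ge1}|g_\Gamma(w+1)-g_\Gamma(w)|.$$

Our proofs use only this definition. With $\beta=\pi_1-2\pi_2$ and $\theta=\lambda^{-1}\sum_k k(k-1)\pi_k$, Theorems 4 and 5 of Barbour, Chen and Loh (1992) and Theorem 2.5 of Barbour and Xia (1999) give

$$H_1(\pi)\le\begin{cases}(1\wedge\pi_1^{-1})\,e^{\|\pi\|},&\text{always},\\[2pt] 1\wedge\dfrac1\beta\Big(\dfrac1{4\beta}+\log^+(2\beta)\Big),&\text{if }k\pi_k\ge(k+1)\pi_{k+1}\ \forall k\ge1,\\[6pt] \dfrac1{(1-2\theta)\lambda},&\text{if }\theta<\tfrac12.\end{cases} \tag{2.2}$$

A *cycle* is a random element with a length $X>0$ of mean $m<\infty$, possibly carrying further data. Lay i.i.d. cycles end to end along $\mathbb R$, with one of them occupying the interval from 0 to $X$, and call the result $\xi^0$. Its stationary version $\xi$, whose cycles start at the times $T_i$, $i\in\mathbb Z$, satisfies the Palm inversion formula and Campbell's formula:

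$$\mathbb E\varphi(\xi)=\frac1m\,\mathbb E\int_0^X\varphi(\vartheta_a\xi^0)\,da, \tag{2.3}$$

$$\mathbb E\sum_i\varphi(T_i,\vartheta_{T_i}\xi)=\frac1m\int_{\mathbb R}\mathbb E\varphi(u,\xi^0)\,du. \tag{2.4}$$

See, for example, Franken, König, Arndt and Schmidt (1982).

**3. Renewal reward processes.** Let each cycle carry a reward $Y\in\mathbb Z_+$, which may depend on $X$, with $0<\mathbb E(Y)<\infty$. We assume that $\mathbb E(X^2)$ and $\mathbb E(XY)$ are finite, since otherwise the bound below is void.

By (2.3) and stationarity, the cycle of $\xi$ that covers a fixed time $u$ runs from $u-A$ to $u+B$ and has reward $Y^*$, where

$$\mathbb E\varphi(A,B,Y^*)=\frac1m\,\mathbb E\int_0^X\varphi(a,X-a,Y)\,da.$$

The other cycles are i.i.d. copies of the generic cycle, independent of this one. In particular,

$$\mathscr L(A)=\mathscr L(B),\qquad \mathbb E(B)=\frac{\mathbb E(X^2)}{2m},\qquad \mathbb E(Y^*)=\frac{\mathbb E(XY)}m.$$

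Let $(X_n^+,Y_n^+)$ and $(X_n^-,Y_n^-)$, $n\ge1$, be copies of $(X,Y)$. They will be the future and the past cycles. We take all these pairs, the pair $(X,Y)$ and the triple $(A,B,Y^*)$ to be independent. Put $T_n^\pm=X_1^\pm+\dots+X_n^\pm$, with $T_0^\pm=0$, and

$$h(v)=\sum_{n\ge0}\mathbb P(T_n^+<v),\qquad \kappa=\frac{2\mathbb E(B)}m=\frac{\mathbb E(X^2)}{m^2}.$$

LEMMA 3.1. *For each $v\in\mathbb R$, we have $\mathbb Eh(v-B)=v^+/m$ and $h(v)\le v^+/m+\kappa$.*

PROOF. The quantity $\mathbb Eh(v-B)$ is the mean number of $T_i$ in $(0,v)$, which is $v^+/m$ by (2.4). Next, $h(v+w)\le h(v)+h(w)$ for all real $v$ and $w$. For $w\le0$ this is monotonicity, and for $w>0$ it follows by restarting at the first $T_n^+\ge v$. So, if $B'$ is an independent copy of $B$,

$$h(v)\le\mathbb Eh(v+B'-B)+\mathbb Eh(B-B')=\frac{\mathbb E((v+B')^+)+\mathbb E(B)}m\le\frac{v^+}m+\kappa.\qquad\square$$

THEOREM 3.2. *Let $t>0$, let $W$ be the total reward of the cycles of $\xi$ that start in $(0,t]$, and let $\pi_k=t\,\mathbb P(Y=k)/m$ for $k\ge1$. Then*

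$$d_{\rm TV}(\mathscr L(W),\mathrm{POIS}(\pi))\le H_1(\pi)\,\frac{2t\,\mathbb E(Y)}m\left(\frac{\mathbb E(XY)}m+\kappa\,\mathbb E(Y)\right).$$

PROOF. For $v\in\mathbb R$, define the future and past rewards

$$R^+(v)=\sum_{n\ge1}Y_n^+I\{T_{n-1}^+<v\},\qquad R^-(v)=\sum_{n\ge1}Y_n^-I\{T_n^-<v\}.$$

They are nondecreasing in $v$, with $\mathbb ER^+(v)=\mathbb E(Y)h(v)$ and $\mathbb ER^-(v)=\mathbb E(Yh(v-X))$. Lemma 3.1 therefore gives, for $v\in\mathbb R$ and $x\ge0$,

$$\mathbb E\big(R^\pm(v)-R^\pm(v-B)\big)\le\kappa\,\mathbb E(Y), \tag{3.1}$$

$$\mathbb E\big(R^+(v-B)-R^+(v-x-B)\big)\le x\,\mathbb E(Y)/m. \tag{3.2}$$

Since $\mathscr L(A)=\mathscr L(B)$, (3.1) also holds with $A$ in place of $B$. For $0<u<t$, put

$$\begin{aligned}W_u&=R^-(u-A)+Y^*I\{A<u\}+R^+(t-u-B),\\ W_u'&=R^-(u)+R^+(t-u-X),\\ Z_u&=R^-(u-A)+R^+(t-u-X-B).\end{aligned}$$

Almost surely no cycle starts at $t$. So $W_u$ is just $W$ decomposed at the cycle covering $u$. It has the law of $W$ and is independent of $(X,Y)$. Likewise, $Y+W_u'$ is the total reward when a cycle $(X,Y)$ starts at $u$. For $g=g_\Gamma$, the definition of $\pi$ and (2.4) give, respectively,

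$$\begin{aligned}\sum_kk\pi_k\,\mathbb Eg(W+k)&=\frac1m\int_0^t\mathbb E\big(Yg(Y+W_u)\big)\,du,\\ \mathbb E(Wg(W))&=\frac1m\int_0^t\mathbb E\big(Yg(Y+W_u')\big)\,du.\end{aligned}$$

Only $Y\ge1$ contributes, so $g$ is evaluated at positive integers. Subtracting and using (2.1), we get

$$d_{\rm TV}(\mathscr L(W),\mathrm{POIS}(\pi))\le\frac{H_1(\pi)}m\int_0^t\mathbb E\big(Y|W_u-W_u'|\big)\,du. \tag{3.3}$$

Now $Z_u\le W_u$ and $Z_u\le W_u'$, so $|W_u-W_u'|\le(W_u-Z_u)+(W_u'-Z_u)$. By (3.2), and by (3.1) applied once on each side of $u$,

$$\mathbb E(W_u-Z_u\mid X,Y)\le\frac{\mathbb E(XY)}m+\frac{X\,\mathbb E(Y)}m,\qquad \mathbb E(W_u'-Z_u\mid X,Y)\le2\kappa\,\mathbb E(Y).$$

Multiplying by $Y$ and taking expectations shows that the integrand in (3.3) is at most $2\mathbb E(Y)\big(\mathbb E(XY)/m+\kappa\,\mathbb E(Y)\big)$. $\square$

**4. Markov renewal point processes.** We first recall the setting of Erhardsson (2004). Let $S=\{1,\dots,N\}$, and let $p(s,\cdot)$, $s\in S$, be probability measures on $\mathbb R_+\times S$. Let $\{(\zeta_i,V_{i+1});i\in\mathbb Z\}$ be a stationary Markov chain in which $(\zeta_i,V_{i+1})$ has conditional law $p(V_i,\cdot)$ given the past. We assume the following.

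**C0.** The chain $\{V_i\}$ is irreducible, and $0<\mathbb E(\zeta_0)<\infty$.

Place a point with state $V_i$ at time $U_i$, where $U_0=0$ and $U_{i+1}-U_i=\zeta_i$. For nonempty $J\subset S$, let $\Psi^J$ be this point process conditioned on $V_0\in J$, and let $\tau=\min\{i\ge1;V_i\in J\}$. The stationary MRPP $\Psi$ is defined by

$$\mathbb E\varphi(\Psi)=\frac{\mathbb E\int_0^{U_\tau}\varphi(\vartheta_a\Psi^J)\,da}{\mathbb E(U_\tau)}, \tag{4.1}$$

with both expectations on the right conditional on $V_0\in J$. The right-hand side does not depend on $J$: by Kac's formula, multiplying its numerator and denominator by $\mathbb P(V_0\in J)$ turns them into those for $J=S$. We count all points of $\Psi$. This covers the count of points with states in a subset of $S$, since those points again form a stationary MRPP.

Fix $\gamma>0$, a probability measure $\mu$ on $S$, and functions $\sigma_s:\mathbb R_+\to[0,1]$, $s\in S$, satisfying the following.

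**C1.** For all $s\in S$, $u\ge0$ and Borel sets $C\subset(0,\infty)\times S$,

$$\mathbb P\big((\zeta_0-u,V_1)\in C\mid V_0=s\big)\ge\sigma_s(u)\,(\nu_\gamma\times\mu)(C). \tag{4.2}$$

Each $G_s(u)=e^{\gamma u}\sigma_s(u)$ is nondecreasing and right-continuous, and $\int_0^\infty\sigma_s(u)\,du>0$ for some $s$.

Let $G_s(dx)$ be the measure on $\mathbb R_+$ that gives mass $G_s(u)$ to $[0,u]$, and define

$$\alpha_s(dx)=e^{-\gamma x}G_s(dx).$$

LEMMA 4.1. *The convolution $\alpha_s*\nu_\gamma$ has density $\gamma\sigma_s$, and*

$$\alpha_s([0,u])=\sigma_s(u)+\gamma\int_0^u\sigma_s(x)\,dx. \tag{4.3}$$

*Moreover, there is a nonnegative measure $r_s$ on $\mathbb R_+\times S$ such that*

$$p(s,\cdot)=(\alpha_s*\nu_\gamma)\times\mu+r_s. \tag{4.4}$$

PROOF. The density at $u$ is $\int_{[0,u]}\gamma e^{-\gamma(u-x)}e^{-\gamma x}G_s(dx)=\gamma\sigma_s(u)$, and (4.3) is integration by parts. For $0\le a<b$ and $s'\in S$, (4.2) with $u=a$ gives

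$$p(s,(a,b]\times\{s'\})\ge\mu(s')\,G_s(a)\,\nu_\gamma((a,b]).$$

Apply this to each piece of a partition of $(a,b]$, add, and let the mesh tend to 0. Since $G_s$ is monotone, we obtain

$$p(s,(a,b]\times\{s'\})\ge\mu(s')\int_a^bG_s\,d\nu_\gamma=\mu(s')\int_a^b\gamma\sigma_s(x)\,dx.$$

Thus $p(s,\cdot)$ dominates $(\alpha_s*\nu_\gamma)\times\mu$, which is (4.4). $\square$

Fix $\varepsilon\in(0,1)$, and define a transition probability $\widetilde p$ for the state space $S\cup\{0\}$ by

$$\widetilde p(s,\cdot)=\alpha_s\times\delta_0+r_s\quad(s\in S),\qquad \widetilde p(0,\cdot)=\nu_{\gamma/\varepsilon}\times\big((1-\varepsilon)\delta_0+\varepsilon\mu\big).$$

These are probability measures by (4.4), and Lemma 4.1 shows that $\widetilde p$ is exactly the transition probability of Erhardsson (2004).

Start a $\widetilde p$-process with a point of state 0 at time 0. Let $X$ be the time of the next point with state 0, and let $Y$ be the number of points with states in $S$ between the two. Let $D$ be the time of the last of these $Y$ points, with $D=0$ if $Y=0$. In Erhardsson's notation, $(X,Y,D)=(X_1^0,Y_0^0,\widetilde U^0_{\tau_1^0-1})$.

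THEOREM 4.2. *Assume* C0 *and* C1. *Let $t>0$ and $\pi_k=t\,\mathbb P(Y=k)/\mathbb E(X)$ for $k\ge1$. Then*

$$\begin{aligned}&d_{\rm TV}\big(\mathscr L(\Psi((0,t]\times S)),\mathrm{POIS}(\pi)\big)\\ &\qquad\le\frac{2\mathbb E(D)}{\mathbb E(X)}+H_1(\pi)\,\frac{2t\,\mathbb E(Y)}{\mathbb E(X)}\left(\frac{\mathbb E(XY)}{\mathbb E(X)}+\frac{\mathbb E(X^2)\,\mathbb E(Y)}{\mathbb E(X)^2}\right),\end{aligned} \tag{4.5}$$

*where $H_1(\pi)$ satisfies* (2.2).

Theorem 4.1 of Erhardsson (2004) is the same statement with $3t$ in place of $2t$.

PROOF. From state 0, the waiting time to the next point with a state in $S$, together with that state, has law

$$\sum_{n\ge1}\varepsilon(1-\varepsilon)^{n-1}\nu_{\gamma/\varepsilon}^{*n}\times\mu=\nu_\gamma\times\mu.$$

From $s\in S$ the corresponding law is therefore $(\alpha_s*\nu_\gamma)\times\mu+r_s=p(s,\cdot)$. So deleting the points with state 0 turns a $\widetilde p$-process into a $p$-process.

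It follows that $\widetilde p$ satisfies C0. Indeed, the states of $S$ communicate, 0 leads to $S$, and 0 is reached from any $s$ with $\alpha_s\ne0$. All mean waiting times are finite, and the one from state 0 is positive. Consequently $X>0$, $\mathbb E(X)<\infty$ and $0<\mathbb E(Y)<\infty$.

Let $\widetilde\Psi$ be the stationary MRPP of $\widetilde p$. The stationary $\widetilde p$-chain, conditioned to start in $S$ and observed at its visits to $S$, is the stationary $p$-chain. Hence (4.1) with $J=S$ shows that the restriction of $\widetilde\Psi$ to $\mathbb R\times S$ has the law of $\Psi$. With $J=\{0\}$, the strong Markov property shows that (4.1) is (2.3). So the points with state 0, at times $T_i$, cut $\widetilde\Psi$ into a stationary sequence of cycles as in Section 2, with generic data $(X,Y,D)$.

Let $D_i$ be the value of $D$ for the cycle starting at $T_i$. The points of this cycle with states in $S$ lie in $(T_i,T_i+D_i]$. Thus $\widetilde\Psi((0,t]\times S)$ equals the variable $W$ of Theorem 3.2 unless 0 or $t$ belongs to one of the intervals $[T_i,T_i+D_i)$. By (2.4), the mean number of these intervals that contain a given time is $\mathbb E(D)/\mathbb E(X)$. The two counts therefore differ with probability at most $2\mathbb E(D)/\mathbb E(X)$, and Theorem 3.2 completes the proof. $\square$

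REMARK 4.1. The lattice version, stated without proof as Theorem 4.2 of Erhardsson (2004), follows in the same way. Here all times are integers, $\nu_\gamma$ is geometric on $\{1,2,\dots\}$ with mean $\gamma^{-1}$, $G_s(j)=(1-\gamma)^{-j}\sigma_s(j)$, and $\varepsilon\ge\gamma$ so that $\nu_{\gamma/\varepsilon}$ exists. Integrals over time become sums, with $a\in\{0,\dots,X-1\}$ in (2.3) and $u\in\{1,\dots,t\}$ in (3.3).

In Lemma 4.1, take $\alpha_s(\{j\})=\sigma_s(j)-(1-\gamma)\sigma_s(j-1)\ge0$, with $\sigma_s(-1)=0$. Then $(\alpha_s*\nu_\gamma)(\{j\})=\gamma\sigma_s(j-1)$, and (4.4) is (4.2) with $u=j-1$ and $C=\{(1,s')\}$.

In Section 3, let the cycle covering $u$ consist of the sites $u-A,\dots,u+B$. Again $\mathscr L(A)=\mathscr L(B)$, and $\mathbb Eh(v-B)$ is the mean number of $T_i$ in $\{1,\dots,v\}$. So Lemma 3.1 holds for integer $v$, with $\kappa=2\mathbb E(B)/m=\mathbb E(X(X-1))/m^2$. In $W_u'$ and $Z_u$, replace $X$ by $X-1$. The remaining steps are unchanged, and give (4.5) with $\mathbb E(X(X-1))$ in place of $\mathbb E(X^2)$.

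**5. Application to renewal counts.** For a single state, all terms in (4.5) can be evaluated.

THEOREM 5.1. *Let $\Psi$ be a stationary renewal process on $\mathbb R$ with interrenewal time $\zeta$. Suppose that* C0 *and* C1 *hold with $S=\{1\}$ and $\sigma_1=\sigma$. Define*

$$c_0=\gamma\int_0^\infty\sigma(u)\,du,\qquad c_1=\gamma\int_0^\infty u\,\sigma(u)\,du,$$

$$a=\mathbb E(\zeta)-\frac{c_0}\gamma,\qquad b=\mathbb E(\zeta)-c_1,\qquad q=\mathbb E(\zeta^2)-\frac{2c_1}\gamma,$$

*and $\pi_k=tc_0^2(1-c_0)^{k-1}/\mathbb E(\zeta)$ for $k\ge1$. Then*

$$d_{\rm TV}\big(\mathscr L(\Psi((0,t])),\mathrm{POIS}(\pi)\big)\le\frac{2b}{\mathbb E(\zeta)}+H_1(\pi)\,\frac{2t}{\mathbb E(\zeta)^2}\left(\frac{a+b}{c_0}+\frac q{\mathbb E(\zeta)}+\frac{2ab}{c_0\,\mathbb E(\zeta)}\right).$$

PROOF. We may assume that $\mathbb E(\zeta^2)<\infty$. Write $\alpha=\alpha_1$ and $r=r_1$. By Lemma 4.1, these measures have masses $c_0$ and $1-c_0$, and

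$$a=\int x\,d(\alpha+r),\qquad b=\int x\,dr,\qquad q=\int x^2\,d(\alpha+r).$$

Start from a point with state 1. Let $L$ be the time to the next point with state 0. Let $K$ be the number of points preceding that one, including the initial point, and let $M$ be the time to the last of them. Then $K$ is geometric with mean $1/c_0$. Conditioning on the first step gives

$$c_0\mathbb E(L)=a,\qquad c_0\mathbb E(M)=b,\qquad c_0\mathbb E(L^2)=q+2b\,\mathbb E(L),$$

$$c_0\mathbb E(LK)=a+b\,\mathbb E(K)+(1-c_0)\mathbb E(L)=(a+b)/c_0.$$

Let $\eta\sim\nu_{\gamma/\varepsilon}$ be independent of $(L,K,M)$. The triple $(X,Y,D)$ is $(\eta,0,0)$ with probability $1-\varepsilon$, and $(\eta+L,K,\eta+M)$ with probability $\varepsilon$. Hence $\mathbb E(X)=\varepsilon\,\mathbb E(\zeta)/c_0$ and $\mathbb E(Y)=\varepsilon/c_0$, and $\pi$ is as stated for every $\varepsilon$. Up to terms $O(\varepsilon^2)$, the moments $\mathbb E(D)$, $\mathbb E(X^2)$ and $\mathbb E(XY)$ equal $\varepsilon\mathbb E(M)$, $\varepsilon\mathbb E(L^2)$ and $\varepsilon\mathbb E(LK)$. Substitute in (4.5) and let $\varepsilon\to0$. $\square$

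REMARK 5.1. Let $f$ be the density with respect to $\nu_\gamma$ of the absolutely continuous part of $\mathscr L(\zeta)$. Then (4.2) holds whenever $\sigma(u)\le e^{-\gamma u}\inf_{x>u}f(x)$ for all $u$. So Theorem 5.1 contains the bound in Theorem 5.1 of Erhardsson (2004), which has $3t$ in place of $2t$, and $a\ge b$ in place of $b$ in the term $2b/\mathbb E(\zeta)$. For a Poisson process of rate $\gamma$, the choice $\sigma(u)=e^{-\gamma u}$ gives $a=b=q=0$, and the bound vanishes.
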